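\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\bc}{\mathbb C}
\newcommand{\bu}{\hat{\mathbf U}}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\bomega}{\boldsymbol\omega}
\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Prime factors, self--extensions and imaginary modules]
{Prime factors, self--extensions and imaginary modules for quantum affine algebras of arbitrary type}
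\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an irreducible finite--dimensional module for the quantum loop algebra of a simple Lie algebra. We show that the tensor factors of $V$ are in bijection with the subalgebras of $\End_\bc V$ which are stable under the adjoint action. For real $V$ we recover the prime factors and their multiplicities from $V\otimes{}^*V$, and we prove that their number is $\dim\Ext^1(V,V)$. This establishes the primality conjecture of Chari, Moura and Young for all real modules. For every prime $V$ we prove that $V\otimes{}^*V$ either has length two or has an imaginary Jordan--Holder constituent. The second case occurs whenever an explicit quadratic form, evaluated at the Drinfeld polynomial, is different from $1$. Brito and Chari had described the prime factors, and had found such imaginary constituents, for modules supported at one node in type $A$.
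\end{abstract}
\maketitle

\section*{Introduction}
In \cite{CP91}, Chari and Pressley showed that an irreducible finite--dimensional module for quantum affine $\lie{sl}_2$ is a tensor product of evaluation modules in an essentially unique way. Brito and Chari \cite[Theorem 1]{BC} extended this to the modules in type $A_n$ whose Drinfeld polynomial is supported at one node. These modules are real, that is, their tensor square is irreducible. The prime ones are the higher order Kirillov--Reshetikhin (KR) modules, and the factorization into primes is unique. Brito, Moura and Silva \cite{BMS} generalized the theorem to modules with snake support, again in type $A$. Recently Sakamoto \cite{Sa} proved in all types that a real module has a unique prime factorization and that a real prime module defines a prime element of the Grothendieck ring.

Uniqueness does not tell us which modules are prime or how many factors a module has. Chari, Moura and Young \cite{CMY} conjectured that an irreducible module $V$ is prime exactly when $\dim\Ext^1(V,V)=1$. They proved this for $\lie{sl}_2$ and checked it on a family containing the minimal affinizations.

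An irreducible module which is not real is called imaginary. The first examples are due to Leclerc \cite{Le}, and others were found by Lapid and M\'inguez \cite{LM} and by Lee and Park \cite{LP}. In \cite[Theorem 3]{BC} an imaginary module is located just above the socle of $V\otimes{}^*V$ for certain higher order KR--modules $V$ of type $A$. Separate arguments there give a family in type $A_2$ and a family in type $D_4$. Brito and Moura \cite{BM} extended the construction to pairs of snake modules in type $A$. These proofs rely on explicit knowledge of $q$--characters.

In this paper we treat both questions in arbitrary type by regarding $V\otimes{}^*V$ as the algebra $\End_\bc V$. In Section \ref{secfactor} we prove that every subalgebra which is also a submodule comes from a tensor factor of $V$ (Theorem \ref{main}). Hence the tensor factors of any irreducible module, real or imaginary, form a lattice. We deduce that a real prime which divides an irreducible tensor product divides one of its factors. This gives another proof of Sakamoto's uniqueness theorem, and it also covers modules with one imaginary prime factor.

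In Section \ref{secext} we determine the prime factors of an arbitrary real module $V$ (Theorem \ref{extthm}). The distinct prime factors correspond to the irreducible submodules of $(V\otimes{}^*V)/\bc$, and their multiplicities are the Jordan--Holder multiplicities of these submodules. The total number of prime factors is $\dim\Ext^1(V,V)$. In particular the conjecture of \cite{CMY} holds for all real modules, and so for all the modules which categorify cluster monomials in the sense of \cite{HL}.

In Section \ref{secimag} we let $V$ be any prime module. We prove that every irreducible submodule of $(V\otimes{}^*V)/\bc$ is imaginary unless $V\otimes{}^*V$ has length two, and that length two forces a quadratic form $\chi$ to take the value $1$ at $V$ (Theorem \ref{imthm}). For the higher order KR--modules of type $A$, an inequality which \cite{BC} imposes on every gap of the segment is now needed for only one gap. We also obtain imaginary modules from the KR--modules at every node in types $D$ and $E$.

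Several ingredients come from earlier work. The idea of studying the second socle layer of $V\otimes{}^*V$ through the multiplication map is taken from \cite{BC}. Our use of zeros and poles of $R$--matrices follows \cite{KKKO,KKOP}. The stability of radicals under $q$--skew derivations is familiar in ring theory \cite{GL}, and Theorem \ref{main}(i) is an algebraic relative of torsion--freeness for compact quantum groups (see \cite{Vo}).

We finish by saying what is not proved here. We do not establish uniqueness of the prime factorization when there are two or more imaginary prime factors, nor the conjecture of \cite{CMY} for imaginary modules. Unlike \cite{BC,BM} we give no formula for the Drinfeld polynomials of our imaginary modules, and we do not treat the pairs in \cite{BM} which are not dual to each other.

\section{Preliminaries}
This section fixes notation and lists the known results that we need. Throughout, $\lie g$ is a complex simple Lie algebra and $q\in\bc^\times$ is not a root of unity. We fix a logarithm of $q$, so that complex powers of $q$ are defined.

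\subsection{The algebra $\bu$}
Let $\lie h$ be a Cartan subalgebra of $\lie g$, let $\alpha_i$, $i\in I$, be the simple roots, and let $-\alpha_0$ be the highest root. Put $\hat I=I\cup\{0\}$. For $i,j\in\hat I$ let $a_{ij}=\alpha_j(\alpha_i^\vee)$ and $q_i=q^{d_i}$, where $(d_ia_{ij})$ is symmetric, and write $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$. The quantum loop algebra $\bu$ has generators $x_i^\pm,k_i^{\pm1}$, $i\in\hat I$. The $k_i$ commute and satisfy the level zero relation. The other relations are
$$k_ix_j^\pm k_i^{-1}=q_i^{\pm a_{ij}}x_j^\pm,\qquad [x_i^+,x_j^-]=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}}$$
and the quantum Serre relations. The elements $k_i$ are group--like, and
$$\Delta(x_i^+)=x_i^+\otimes1+k_i\otimes x_i^+,\qquad \Delta(x_i^-)=x_i^-\otimes k_i^{-1}+1\otimes x_i^-.$$
We also use the commuting Drinfeld generators $h_{i,s}$, $i\in I$, $s>0$.

\subsection{The category $\mathscr F$}\label{cat}
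Let $\mathscr F$ be the category of finite--dimensional $\bu$--modules of type 1. The groups $\Hom$, $\End$ and $\Ext^1$ are taken in $\mathscr F$ unless a subscript says otherwise. We let $\lie h$ act on an object of $\mathscr F$ through its weights. This action is traceless, since the character is invariant under the Weyl group. All the $\alpha_i$, $i\in\hat I$, are non--zero, and so $\Ext^1(\bc,\bc)=0$.

The irreducible objects $V(\bpi)$ are indexed by Drinfeld polynomials $\bpi=(\pi_i)_{i\in I}$, see \cite{CP94}. If $\pi_i(u)=\prod_c(1-cu)^{m_{i,c}}$, then $h_{i,s}$ acts on the one--dimensional highest weight space of $V(\bpi)$ by
\begin{equation}\label{eig}
h_{i,s}(\bpi)=\frac{[s]_i}{s}\sum_{c}m_{i,c}\,c^s.
\end{equation}
The module $V(\bpi\bpi')$ is the constituent of $V(\bpi)\otimes V(\bpi')$ which contains its highest weight. We denote by ${}^*X$ the dual of $X$ for which $\ev:{}^*X\otimes X\to\bc$ and $\bc\to X\otimes{}^*X$ are module maps. We use the following facts.
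\begin{enumerate}[(a)]
\item The Grothendieck ring $\mathcal K_0(\mathscr F)$ is a commutative polynomial ring in the classes of the fundamental modules \cite{FR}. In particular the factors of an irreducible tensor product can be permuted.
\item Duality permutes the nodes and multiplies all spectral parameters by a fixed non--zero power of $q$. Hence it has no finite orbit on the non--trivial irreducible modules.
\item If $V$ is real, then $V^{\otimes n}$ is irreducible for all $n\ge1$ (\cite{He}, see also \cite{KKKO}).
\end{enumerate}

\begin{defn}
Let $V$ and $W$ be irreducible. We say that $W$ divides $V$, and write $W\mid V$, if $V\cong W\otimes W'$ for some $W'$. We say that $V$ is prime if it is non--trivial and its only divisors are $\bc$ and $V$.
\end{defn}
\noindent The module $W'$ is determined by its Drinfeld polynomial, so common factors can be cancelled. A divisor of a real module is real.

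\subsection{$R$--matrices}\label{rmat}
For an invertible parameter $z$, let $Y_z$ be obtained from $Y$ by extending scalars and replacing $x_0^\pm$ with $z^{\pm1}x_0^\pm$. This replaces $h_{i,s}$ with $z^sh_{i,s}$. We refer to \cite{EFK,KS} for the following. The universal $R$--matrix gives isomorphisms
$$R_{X,Y}(z):X\otimes Y_z\longrightarrow Y_z\otimes X,\qquad X,Y\in\mathscr F,$$
over $\bc((z))$. They are functorial in $X$ and $Y$, they are the identity when $X$ or $Y$ is trivial, and
\begin{equation}\label{hex}
R_{X\otimes X',Y}=(R_{X,Y}\otimes1)(1\otimes R_{X',Y}),\qquad R_{X,Y\otimes Y'}=(1\otimes R_{X,Y'})(R_{X,Y}\otimes1).
\end{equation}
If $V$ and $W$ are irreducible, then every module map $V\otimes W_z\to W_z\otimes V$ over $\bc((z))$ is a multiple of $R_{V,W}(z)$. We write
$$R_{V,W}(z)=a_{V,W}(z)\bar R_{V,W}(z),$$
where $a_{V,W}(z)$ is a scalar and $\bar R_{V,W}(z)$ interchanges the highest weight vectors. The map $\bar R_{V,W}(z)$ is rational in $z$, and its inverse is $\bar R_{W,V}(z^{-1})$.

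\subsection{Zeros and poles at $z=1$}\label{orders}
For irreducible $V$ and $W$, let $o(V,W)\ge0$ be the order of the pole of $\bar R_{V,W}(z)$ at $z=1$. The leading coefficient at $z=1$ is a non--zero module map $V\otimes W\to W\otimes V$. It is non--zero on the highest weight space if and only if $o(V,W)=0$. We say that $V$ \emph{commutes} with $W$ if $\bar R_{V,W}(z)$ is regular and invertible at $z=1$. This is the case whenever $V\otimes W$ is irreducible. If $V$ is real then $\bar R_{V,V}(1)=1$.

When $X\neq0$ and $R_{X,W}(z)$ is rational, let $\nu_W(X)\in\mathbb Z$ be the smallest order of vanishing of its entries at $z=1$. It is a variant of the invariant $\Lambda$ of \cite{KKOP}. Functoriality and \eqref{hex} give
\begin{equation}\label{nu}
\nu_W(\bc)=0,\qquad \nu_W(X\otimes X')\ge\nu_W(X)+\nu_W(X'),\qquad \nu_W(S)\ge\nu_W(X)
\end{equation}
for every non--zero subquotient $S$ of $X$. The next lemma is an argument of \cite{KKKO}.

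\begin{lem}
Suppose that $X$ and $W\otimes W'$ are irreducible. Then $o(X,W\otimes W')=o(X,W)+o(X,W')$. Similarly $\nu_{W\otimes W'}(X)=\nu_W(X)+\nu_{W'}(X)$ if the right hand side is defined.
\end{lem}
\begin{proof}
Let $f:X\otimes W\to W\otimes X$ and $g:X\otimes W'\to W'\otimes X$ be the leading coefficients. By \eqref{hex} we must show that $(1\otimes g)(f\otimes1)\ne0$. Let $X_0$ be the smallest subspace of $X$ such that $W\otimes X_0$ contains the image of $f$. It is the image of $(\ev\otimes1)(1\otimes f):{}^*W\otimes X\otimes W\to X$, and hence $X_0=X$. If the composite were zero then $g$ would vanish on $X_0\otimes W'$, which is false.
\end{proof}

\section{Stable subalgebras and a prime factorization theorem}\label{secfactor}
In this section we identify the divisors of an irreducible module with subalgebras of its algebra of linear operators. We then study divisibility by real primes.

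\subsection{The algebra $A(V)$}\label{alg}
Let $V$ be irreducible. We identify $A(V)=V\otimes{}^*V$ with $\End_\bc V$, on which $\bu$ acts by $u\cdot b=\sum u_{(1)}bS(u_{(2)})$. The multiplication of $A(V)$ and its action on $V$ are module maps. The invariant vectors of $A(V)$ are the scalars, and we set $\bar A(V)=A(V)/\bc$. A \emph{stable subalgebra} of $A(V)$ is a unital subalgebra which is also a submodule.

If $V\cong W\otimes W'$ then $A(W)\otimes1$ is a stable subalgebra. The isomorphism is unique up to a scalar, so this subalgebra depends only on $W$. We continue to denote it by $A(W)$.

\begin{lem}
Let $L=N/\bc$ be an irreducible submodule of $\bar A(V)$, and let $N^t$ be the span of the products of $t$ elements of $N$. Then $L$ is non--trivial, $B=\bigcup_tN^t$ is a stable subalgebra, and $N^t/N^{t-1}$ is a quotient of $L^{\otimes t}$. In particular, if $\nu_W(L)\ge0$ then $\nu_W(S)\ge2\nu_W(L)$ for every constituent $S$ of $B/N$.
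\end{lem}
\begin{proof}
If $L$ were trivial then $N$ would consist of invariants, since $\Ext^1(\bc,\bc)=0$. This is impossible. The multiplication $N^{\otimes t}\to N^t$ is a surjective module map, and it sends a tensor with one factor equal to $1$ into $N^{t-1}$. The last assertion now follows from \eqref{nu}.
\end{proof}

\subsection{Divisors and real primes}
Our first theorem is the following.
\begin{thm}\label{main}
Let $V$ be an irreducible object of $\mathscr F$.
\begin{enumerate}[(i)]
\item The assignment $W\mapsto A(W)$ is a bijection from the isomorphism classes of divisors of $V$ to the stable subalgebras of $A(V)$. It identifies divisibility with inclusion. In particular the divisors of $V$ form a lattice, and a non--trivial $V$ is prime if and only if $\bc$ and $A(V)$ are the only stable subalgebras.
\item Suppose that $V\cong W\otimes W'$ and that $P$ is a real prime dividing $V$. Then $P\mid W$ or $P\mid W'$.
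\item The real primes in a prime factorization of $V$, counted with multiplicity, do not depend on the factorization. If some factorization has at most one imaginary prime, then the factorization is unique up to order.
\end{enumerate}
\end{thm}
\noindent We prove it in Sections \ref{simple}--\ref{euclid}.

\subsection{Stable subalgebras are simple}\label{simple}
Let $i\in\hat I$ and let $x$ be either $x_i^+$ or $x_i^-k_i$. In both cases $\Delta(x)=x\otimes1+k_i\otimes x$. Hence $k_i$ and $x$ act on $A(V)$ by
$$\sigma(b)=k_ibk_i^{-1},\qquad \delta(b)=xb-\sigma(b)x.$$
We have $\delta(bb')=\delta(b)b'+\sigma(b)\delta(b')$ and $\sigma\delta=c\,\delta\sigma$, where $c=q_i^{\pm2}$.

\begin{prop}
Every stable subalgebra $B$ of $A(V)$ is a matrix algebra.
\end{prop}
\begin{proof}
The algebra $B$ is the sum of its weight spaces, so a connected torus acts on it by automorphisms. Consequently the radical $J$ of $B$ is spanned by weight vectors, and the central idempotents of $B$ have weight zero.

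Choose $n$ with $J^n=0$ and let $b_1,\dots,b_n\in J$ be weight vectors. Expand $0=\delta^n(b_1\cdots b_n)$ by the Leibniz rule. A term in which $\delta$ is not applied to some $b_j$ lies in $J$. The other terms add up to a power of $q$ times
$$\prod_{m=1}^n(1+c+\dots+c^{m-1})\ \delta(b_1)\cdots\delta(b_n).$$
The scalar is non--zero, so $\delta(b_1)\cdots\delta(b_n)\in J$. The Leibniz rule also shows that $J+\delta(J)$ is an ideal. We have just seen that this ideal is nilpotent, and hence $\delta(J)\subset J$. Thus $J$ is a submodule of $A(V)$, and $JV$ is a proper submodule of $V$. It follows that $J=0$.

If $e$ is a central idempotent of $B$, then $\delta(e)=\delta(e^2)=2e\delta(e)$. Multiplying by $e$ gives $e\delta(e)=0$, and so $\delta(e)=0$. Therefore $e$ is invariant, which means that it is $0$ or $1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}\label{split}
By Proposition \ref{simple} we can write $V=V'\otimes V''$ as vector spaces, with $B=\End_\bc V'\otimes1$.

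\begin{prop}
There are structures of objects of $\mathscr F$ on $V'$ and $V''$ such that $V=V'\otimes V''$ as modules. If $W\in\mathscr F$ and $B$ is isomorphic to $\End_\bc W$ as an algebra with $\bu$--action, then $V'\cong W$.
\end{prop}
\begin{proof}
We first define the operators. For $h\in\lie h$, the derivation $\ad h$ of $B$ equals $\ad h'$ for a unique traceless $h'\in\End_\bc V'$. Then $h=h'\otimes1+1\otimes h''$. The operators $h'$ commute and are diagonalizable, and the same holds for the $h''$. So $V'$ and $V''$ are graded by $\lie h^*$. Let $h_i'$ and $h_i''$ be the operators attached to $\alpha_i^\vee$. The eigenvalues of $h_i'$ differ by integers, since their differences are eigenvalues of $\ad\alpha_i^\vee$. Put $k_i'=q_i^{h_i'}$ and $k_i''=q_i^{h_i''}$, so that $k_i=k_i'\otimes k_i''$.

Let $x$ and $\delta$ be as in Section \ref{simple}. The map $b\mapsto(k_i')^{-1}\delta(b)$ is a derivation of $B$ of weight $\pm\alpha_i\ne0$. Hence there is a unique $x'\in\End_\bc V'$ of this weight such that $\delta(b)=x'b-\sigma(b)x'$ for $b\in B$. Then $k_i^{-1}(x-x'\otimes1)$ commutes with $B$, and so $x=x'\otimes1+k_i'\otimes x''$ for some $x''$ of the same weight. Applying this to $x_i^+$ and $x_i^-k_i$, we can write
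\begin{equation}\label{copr}
x_i^+=e_i'\otimes1+k_i'\otimes e_i'',\qquad x_i^-=f_i'\otimes(k_i'')^{-1}+1\otimes f_i'',
\end{equation}
where $e_i',e_i''$ have weight $\alpha_i$ and $f_i',f_i''$ have weight $-\alpha_i$.

We next check the relations. Those which involve only the $k_i$, or conjugation by the $k_i$, hold by construction. Let $s$ be a Serre element in $x_i^+$ and $x_j^+$. The formula $\Delta(s)=s\otimes1+k_i^{1-a_{ij}}k_j\otimes s$ uses only the relations just mentioned. So \eqref{copr} gives
$$s'\otimes1+(k_i')^{1-a_{ij}}k_j'\otimes s''=0,$$
where $s'$ and $s''$ are the corresponding expressions on $V'$ and $V''$. This forces $s'$ and $s''$ to have weight zero. They also have weight $(1-a_{ij})\alpha_i+\alpha_j\ne0$, and hence they vanish. The Serre relations for the $x_i^-$ follow in the same way.

Set $C_{ij}'=[e_i',f_j']-\delta_{ij}(k_i'-(k_i')^{-1})/(q_i-q_i^{-1})$, and define $C_{ij}''$ similarly. By \eqref{copr},
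$$C_{ij}'\otimes(k_j'')^{-1}+k_i'\otimes C_{ij}''=0.$$
So $C_{ij}'=\gamma k_i'$ and $C_{ij}''=-\gamma(k_j'')^{-1}$ for some $\gamma\in\bc$. If $i\ne j$ then $C_{ij}'$ has weight $\alpha_i-\alpha_j\ne0$, and $\gamma=0$. If $i=j$ we obtain
$$[e_i',f_i']=\frac{\lambda k_i'-(k_i')^{-1}}{q_i-q_i^{-1}},\qquad \lambda=1+\gamma(q_i-q_i^{-1}).$$
Take a composition series of $V'$ for the operators $e_i',f_i',h_i'$. Each quotient has a basis $v,f_i'v,\dots,(f_i')^nv$ with $e_i'v=0$ and $h_i'v=\mu v$, and in this quotient
$$0=e_i'(f_i')^{n+1}v=[n+1]_i\,\frac{\lambda q_i^{\mu-n}-q_i^{n-\mu}}{q_i-q_i^{-1}}\,(f_i')^nv.$$
Thus $\lambda=q_i^{2(n-\mu)}$. The numbers $\mu-n$ attached to the various quotients differ by integers, and $q$ is not a root of unity, so these numbers are all equal. The trace of $h_i'$ on a quotient is $(n+1)(\mu-n)$, and $h_i'$ is traceless. Hence $\mu=n$, $\lambda=1$ and $\gamma=0$. The weights of $V'$ are therefore integral, and so are those of $V''$. This proves the first assertion.

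The operators on $V'$ were characterized in terms of the action of $\bu$ on $B$. The operators by which $\lie h$ and the generators of $\bu$ act on $W$ have the same characterizing properties. This proves the second assertion.
\end{proof}

The proposition shows that $W\mapsto A(W)$ is bijective. If $W_1\mid W_2\mid V$ then $A(W_1)\subset A(W_2)$. The converse follows by applying the proposition to $W_2$. Since an intersection of stable subalgebras is stable, the divisors form a lattice. This proves part (i).

\subsection{The module $L(P)$}\label{LP}
Suppose that $P$ and $W$ are irreducible and that $P$ commutes with $W$. For $b\in A(P)$, regard $w\mapsto R_{A(P),W}(z)(b\otimes w)$ as an element $\rho_W(b)$ of $\End_\bc W\otimes A(P)$ with coefficients in $\bc((z))$. Functoriality for the action map $A(P)\otimes P\to P$, together with \eqref{hex}, gives
\begin{equation}\label{rho}
\rho_W(b)=\bar R_{P,W}(z)\,(b\otimes1)\,\bar R_{P,W}(z)^{-1}.
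\end{equation}
So $R_{A(P),W}(z)$ is rational and is regular at $z=1$, and $\rho_W$ is an algebra homomorphism. In particular $\nu_W(S)\ge0$ for all constituents $S$ of $A(P)$.

\begin{prop}
Let $P$ be a real prime.
\begin{enumerate}[(i)]
\item The module $\bar A(P)$ has a unique irreducible submodule $L(P)=N(P)/\bc$. We have $\nu_P(L(P))>0$, and every constituent $S$ of $A(P)/N(P)$ satisfies $\nu_P(S)\ge2\nu_P(L(P))$.
\item Let $W$ be an irreducible module such that $P$ commutes with $W$. Then $P\mid W$ if and only if $\nu_W(L(P))>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\bar R_{P,P}(1)=1$, equation \eqref{rho} shows that $R_{A(P),P}(1)$ maps $A(P)\otimes P$ into $P\otimes\bc$. Hence $\nu_P(\bar A(P))>0$. Let $L=N/\bc$ be an irreducible submodule of $\bar A(P)$. By Theorem \ref{main}(i), $N$ generates the algebra $A(P)$. Lemma \ref{alg} then gives the inequality in (i). If $L'$ were a second irreducible submodule, we would have $\nu_P(L')\ge2\nu_P(L)\ge4\nu_P(L')$. This contradicts $\nu_P(L')>0$.

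For (ii), suppose first that $W\cong P\otimes W'$. Then $P$ commutes with $W'$, and Lemma \ref{orders} gives $\nu_W(L)=\nu_P(L)+\nu_{W'}(L)>0$. Conversely, suppose that $\nu_W(L)>0$. Then at $z=1$ the homomorphism $\rho_W$ maps $N$ into $\End_\bc W\otimes1$. As $N$ generates $A(P)$, we have $\rho_W(b)|_{z=1}=\phi(b)\otimes1$ for a unital algebra homomorphism $\phi:A(P)\to A(W)$. It is injective because $A(P)$ is simple. The map $R_{A(P),W}(1)$ sends $b\otimes w$ to $\phi(b)w\otimes1$, so $\phi$ is a module map. Proposition \ref{split} now shows that $P\mid W$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii) and (iii)}\label{euclid}
Write $V\cong P\otimes P'$. The module $P$ commutes with $P$ and with $P'$, so by \eqref{hex} it commutes with $V$. Lemma \ref{orders} gives $o(P,W)=o(P,W')=0$. The composite of $\bar R_{P,W}(1)\otimes1$ and $1\otimes\bar R_{P,W'}(1)$ is invertible, and hence $P$ commutes with $W$ and with $W'$. By Lemma \ref{orders} and Proposition \ref{LP}(ii),
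$$\nu_W(L(P))+\nu_{W'}(L(P))=\nu_V(L(P))>0.$$
One of the two summands is positive, and Proposition \ref{LP}(ii) gives part (ii).

Given two prime factorizations of $V$, part (ii) shows that a real prime occurring in one of them occurs in the other. We cancel it and repeat until only imaginary primes remain. If at most one prime remains on one side, then the two sides agree. This proves part (iii).\qed

\section{Prime factors and self--extensions of real modules}\label{secext}
In this section $V$ is a real module. Its prime factors are real, so by Theorem \ref{main}(iii) we can write uniquely
\begin{equation}\label{fact}
V\cong P_1^{\otimes m_1}\otimes\cdots\otimes P_r^{\otimes m_r},\qquad k=m_1+\dots+m_r,
\end{equation}
where $P_1,\dots,P_r$ are pairwise non--isomorphic real primes and $m_j\ge1$. We show how to recover these data from $V$.

\subsection{Counting the prime factors}
\begin{thm}\label{extthm}
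Let $V$ be real and factor it as in \eqref{fact}.
\begin{enumerate}[(i)]
\item The socle of $\bar A(V)$ is $L(P_1)\oplus\dots\oplus L(P_r)$, and these summands are pairwise non--isomorphic. The preimage of $L(P_j)$ generates the subalgebra $A(P_j)$, and $L(P_j)$ has multiplicity $m_j$ in the Jordan--Holder series of $V\otimes{}^*V$.
\item We have $\dim\Ext^1(V,V)=k$. In particular, $V$ is prime if and only if $\dim\Ext^1(V,V)=1$.
\end{enumerate}
\end{thm}

\noindent{\bf Example.} Take $\lie g$ of type $A_3$ and let $V$ be supported at the node $2$, with spectral parameters $q^a$ for $a=0,2,2,2,6,14$. By \cite[Theorem 1]{BC}, $V$ is real and its prime factors correspond to the segments $(0,2,6)$, $(2)$, $(2)$ and $(14)$. So the socle of $\bar A(V)$ has three summands and $\dim\Ext^1(V,V)=4$.

\subsection{Proof of Theorem \ref{extthm}(i)}
Any two of the $P_j$ commute, since $V\otimes V$ is irreducible. Put $L_j=L(P_j)$ and $\nu=(\nu_{P_1},\dots,\nu_{P_r})$. We compare elements of $\mathbb Z^r$ componentwise and let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis. Proposition \ref{LP} shows that $\nu(L_j)=n_j\varepsilon_j$ with $n_j>0$. It also shows that every constituent $S$ of $A(P_j)/N(P_j)$ satisfies $\nu(S)\ge2n_j\varepsilon_j$. In particular the $L_j$ are pairwise non--isomorphic.

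In $\mathcal K_0(\mathscr F)$ we have $[A(V)]=\prod_j[A(P_j)]^{m_j}$. Expanding, $[A(V)]$ is a sum of classes $[S_1\otimes\dots\otimes S_k]$, where $S_t$ runs over the constituents of the $t$--th factor. By \eqref{nu}, a constituent $S$ of such a product satisfies $\nu(S)\ge\sum_t\nu(S_t)$. This has two consequences. First, every non--trivial constituent $S$ of $A(V)$ satisfies $\nu(S)\ge n_l\varepsilon_l$ for some $l$. Second, $L_j$ occurs in the product only if one $S_t$ is the submodule $L_j$ of a factor $\bar A(P_j)$ and all the others are trivial. So $L_j$ has multiplicity $m_j$.

Each $L_j$ is a submodule of $\bar A(P_j)\subset\bar A(V)$, and $N(P_j)$ generates $A(P_j)$. Conversely, let $L=N/\bc$ be an irreducible submodule of $\bar A(V)$. By Theorem \ref{main}, $N$ generates $A(W)$ for a non--trivial divisor $W$ of $V$, and some $P_j$ divides $W$. Thus $N(P_j)\subset A(W)$. Choose $l$ with $\nu(L)\ge n_l\varepsilon_l$. By Lemma \ref{alg}, every constituent $S$ of $A(W)/N$ satisfies $\nu(S)\ge2n_l\varepsilon_l$, and so $S\not\cong L_j$. Hence $N(P_j)\subset N$, that is, $L=L_j$.\qed

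\subsection{Proof of Theorem \ref{extthm}(ii): the upper bound}\label{upper}
We regard a self--extension of $V$ as a module $E=V\oplus\epsilon V$ over $\bu\otimes\bc[\epsilon]$, where $\epsilon^2=0$.

\begin{lem}
For every self--extension $E$ of $V$, the extensions $E\otimes V$ and $V\otimes E$ have the same class in $\Ext^1(V\otimes V,V\otimes V)$.
\end{lem}
\begin{proof}
By functoriality $R_{E,V}(z)$ commutes with $\epsilon$. It acts on the highest weight space by a unit of $\bc((z))[\epsilon]$. Dividing by this unit gives a module map
$$\bar R(z)=\bar R_{V,V}(z)+\epsilon R'(z),$$
where $R'(z)$ vanishes on the highest weight space. The difference of two such maps is $\epsilon$ times a multiple of $\bar R_{V,V}(z)$, and so it is zero. Thus $R'(z)$ is the only solution of a linear system with coefficients in $\bc(z)$, and hence it is rational.

Suppose that $R'(z)$ has a pole at $z=1$. Since $\bar R_{V,V}(z)$ is regular there, the leading coefficient of $R'(z)$ is a non--zero endomorphism of the module $V\otimes V$. It kills the highest weight space, which contradicts the irreducibility of $V\otimes V$. So $\bar R(1)=1+\epsilon R'(1)$ is defined, and it is an equivalence of extensions.
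\end{proof}

Write $A=A(V)$, $\bar A=\bar A(V)$ and $A'={}^*V\otimes V$, and let $K$ be the kernel of $\ev:A'\to\bc$. Duality gives isomorphisms
$$\Ext^1(V,V)\cong\Ext^1(\bc,A),\qquad \Ext^1(V\otimes V,V\otimes V)\cong\Ext^1(A',A).$$
Let $\eta\in\Ext^1(\bc,A)$ correspond to $E$, and let $\bar\eta$ be its image in $\Ext^1(\bc,\bar A)$. The linear map $\eta\mapsto\bar\eta$ is injective because $\Ext^1(\bc,\bc)=0$. Under the second isomorphism, $V\otimes E$ goes to the pull--back of $\eta$ along $\ev$. On the other hand, $E\otimes V$ goes to a class in the image of $\Ext^1(A',\bc)\to\Ext^1(A',A)$. By the lemma, $\bar\eta$ lies in the kernel of the second map of the exact sequence
$$\Hom(K,\bar A)\longrightarrow\Ext^1(\bc,\bar A)\longrightarrow\Ext^1(A',\bar A).$$
The modules $A$ and $A'$ have the same constituents. Using part (i) and induction on the length of $K$, we conclude that
$$\dim\Ext^1(V,V)\le\dim\Hom(K,\bar A)\le\sum_{j=1}^r[K:L_j]=k.$$

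\subsection{Proof of Theorem \ref{extthm}(ii): the lower bound}
If $E$ is a self--extension of $V=V(\bpi)$, then $h_{i,s}$ acts on its highest weight space by $h_{i,s}(\bpi)+\epsilon\gamma_{i,s}(E)$. The family $\gamma(E)=(\gamma_{i,s}(E))_{i\in I,\,s>0}$ depends linearly on the class of $E$. We construct $k$ self--extensions for which these families are linearly independent.

Fix $j$ and write $P=P_j=V(\bpi_j)$, $m=m_j$ and $V=P^{\otimes m}\otimes V'$. Over $\mathcal O=\bc[[t_1,\dots,t_m]]$ consider
$$\hat V=P_{e^{t_1}}\otimes\dots\otimes P_{e^{t_m}}\otimes V'.$$
For $1\le l<m$, compose $\bar R_{P,P}(e^{t_{l+1}-t_l})$, acting in the positions $l$ and $l+1$, with the interchange of $t_l$ and $t_{l+1}$. These operators are defined over $\mathcal O$ because $P$ is real. As in \cite{KKK}, the Yang--Baxter equation and the inversion formula of Section \ref{rmat} show that they define a semilinear action of the symmetric group $S_m$. This action commutes with $\bu$, and it is trivial modulo $(t_1,\dots,t_m)$ since $\bar R_{P,P}(1)=1$.

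Averaging a weight basis of $V$ over $S_m$ therefore gives an $\mathcal O$--basis of $\hat V$ consisting of invariant weight vectors. In this basis $\bu$ acts by matrices with entries in $\mathcal O^{S_m}=\bc[[p_1,\dots,p_m]]$, where $p_l=t_1^l+\dots+t_m^l$. For $1\le l\le m$, let $E_{j,l}$ be the self--extension of $V$ obtained by setting $p_l=\epsilon$ and the other generators equal to zero.

Up to an additive constant, $h_{i,s}$ acts on the highest weight space of $\hat V$ by $h_{i,s}(\bpi_j)\sum_{n\geq1} s^np_n/n!$. For $n>m$ the power sum $p_n$ is a polynomial in $p_1,\dots,p_m$ with no constant or linear term. Hence
$$\gamma_{i,s}(E_{j,l})=\frac{s^l}{l!}\,h_{i,s}(\bpi_j).$$
The functions $s\mapsto s^lc^s$, for $l\ge0$ and $c\in\bc^\times$, are linearly independent. By \eqref{eig} it remains to show that the exponent vectors $(m_{i,c})$ of $\bpi_1,\dots,\bpi_r$ are linearly independent. A linear relation would give an equality $\prod_{j\in J}\bpi_j^{b_j}=\prod_{j\in J'}\bpi_j^{b_j}$ with $J,J'$ disjoint and non--empty and all $b_j>0$. The corresponding tensor products of the $P_j$ are factors of a tensor power of $V$, so they are irreducible by Section \ref{cat}(c). They would then be isomorphic, contradicting Theorem \ref{main}(iii). So $\dim\Ext^1(V,V)\ge k$.\qed

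\section{Imaginary modules}\label{secimag}
We now apply Theorem \ref{main} to the Jordan--Holder series of $V\otimes{}^*V$ for a prime module $V$, which need not be real. We first introduce the numerical invariant which appears in the statement.

\subsection{The form $\chi$}\label{chi}
For irreducible $V$ and $W$ set
$$\chi(V,W)=o({}^*W,V)-o(V,W).$$
The next lemma is a form of the crossing identity of \cite{AK}. It expresses $\chi$ through the denominators of the $R$--matrices of the fundamental modules.

\begin{lem}
The integer $\chi(V(\bpi),V(\bpi'))$ is additive in each of $\bpi$ and $\bpi'$.
\end{lem}
\begin{proof}
Apply functoriality to $\ev:{}^*W\otimes W\to\bc$ and use \eqref{hex}. This shows that the transpose of $R_{V,W}(z)$ in the factor $W$ is
$$R_{V,{}^*W}(z)^{-1}=a_{V,{}^*W}(z)^{-1}\,\bar R_{{}^*W,V}(z^{-1}).$$
Transposition only permutes the entries. So $a_{V,W}(z)a_{V,{}^*W}(z)$ is rational, and its order of vanishing at $z=1$ is $-\chi(V,W)$. Finally, \eqref{hex} and functoriality show that $a_{V,W}(z)$ is multiplicative in the Drinfeld polynomials of $V$ and of $W$.
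\end{proof}

\subsection{A dichotomy for prime modules}
\begin{thm}\label{imthm}
Let $V$ be a prime object of $\mathscr F$.
\begin{enumerate}[(i)]
\item If $V\otimes{}^*V$ has length greater than two, then every irreducible submodule of $(V\otimes{}^*V)/\bc$ is imaginary.
\item If $V\otimes{}^*V$ has length two, then $\chi(V,V)=1$.
\end{enumerate}
In particular, $V\otimes{}^*V$ has an imaginary constituent whenever $\chi(V,V)\ne1$.
\end{thm}
\noindent When $V$ is real, Theorem \ref{extthm}(i) shows that the submodule in part (i) is unique and has multiplicity one.

\subsection{Proof of Theorem \ref{imthm}(i)}
Suppose that $L=N/\bc$ is a real irreducible submodule of $\bar A(V)$. By Theorem \ref{main}(i) we have $N^d=A(V)$ for some $d\geq1$, which we take to be minimal. We must prove that $d=1$. For $1\le t\le d$, Lemma \ref{alg} shows that $N^t/N^{t-1}$ is a non--zero quotient of the irreducible module $L^{\otimes t}$. Put $f=[V]$, $g=[{}^*V]$ and $F=[L]$. In the polynomial ring $\bc\otimes\mathcal K_0(\mathscr F)$ we obtain
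\begin{equation}\label{cyc}
fg=1+F+\dots+F^d=\prod_\zeta(F-\zeta),
\end{equation}
where $\zeta$ runs over the $d$ roots of $\zeta^{d+1}=1$ other than $1$.

Duality permutes the variables of this ring with no finite orbit, and it carries the non--constant polynomial $f$ to $g$. So there is a variable $y$ which occurs in $f$ but not in $g$, and a variable $y'$ which occurs in $g$ but not in $f$. By \eqref{cyc} both of them occur in $F$. By unique factorization, $F-\zeta=f_\zeta g_\zeta$, where $f_\zeta$ divides $f$ and $g_\zeta$ divides $g$. Since $f_\zeta$ is independent of $y'$ and $g_\zeta$ is independent of $y$, we get
$$(F-\zeta)\,\frac{\partial^2F}{\partial y\,\partial y'}=\frac{\partial F}{\partial y}\,\frac{\partial F}{\partial y'}.$$
The right hand side is non--zero and does not depend on $\zeta$. The equation can therefore hold for only one value of $\zeta$, and $d=1$.\qed

\subsection{Proof of Theorem \ref{imthm}(ii)}
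Let $A=V\otimes{}^*V$ and $A'={}^*V\otimes V$. Both have the constituents $\bc$ and $L$, where $L$ contains the highest weight. The double dual of $V$ is not isomorphic to $V$, so $\bc$ is neither a quotient of $A$ nor a submodule of $A'$. Thus $A$ has socle $\bc$ and head $L$, while $A'$ has socle $L$ and head $\bc$.

It follows that $\End(V\otimes V)\cong\Hom(A',A)$ is one--dimensional. The leading coefficient of $\bar R_{V,V}(z)$ is then a non--zero scalar, and $o(V,V)=0$. It also follows that every non--zero map $A\to A'$ has kernel $\bc$. So $\bar R_{V,{}^*V}(z)$ is regular at $z=1$, and its Smith normal form there is
$$\operatorname{diag}(1,\dots,1,(z-1)^d),\qquad d=o({}^*V,V)\ge1.$$
Suppose that $d\ge2$ and put $z=1+\epsilon$ with $\epsilon^2=0$. The kernel of $\bar R_{V,{}^*V}(1+\epsilon)$ is then a free $\bc[\epsilon]$--module of rank one which lifts $\bc\subset A$. As a $\bu$--module it is a self--extension of $\bc$, and so $\bu$ acts trivially on it. A generator is therefore an isomorphism of modules $V_{1+\epsilon}\to V\otimes\bc[\epsilon]$. Let $\bpi$ be the Drinfeld polynomial of $V$. Comparing highest weight spaces gives $s\,h_{i,s}(\bpi)=0$ for all $i$ and $s$. By \eqref{eig} this makes $V$ trivial, a contradiction. Hence $d=1$ and $\chi(V,V)=1$.\qed

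\subsection{Modules supported at one node}\label{onenode}
Let $\lie g$ be simply--laced, with Coxeter number $h$. In types $D$ and $E$ we assume in the rest of the paper that $q$ is transcendental, as in the result quoted below. For $a\in\mathbb Z$ let $\bomega_{i,a}$ be the fundamental Drinfeld polynomial with $\pi_i=1-q^au$. Then ${}^*V(\bomega_{i,a})\cong V(\bomega_{i^*,a-h})$, where $\alpha_{i^*}=-w_0\alpha_i$. Define $c_{ij}(\ell)$ for $0\le\ell\le h-1$ by
\begin{equation}\label{rec}
c_{ij}(0)=0,\qquad c_{ij}(1)=\delta_{ij},\qquad c_{ij}(\ell+1)+c_{ij}(\ell-1)=\sum_{j'\text{ adjacent to }j}c_{ij'}(\ell),
\end{equation}
and put $c_{ij}(\ell)=0$ for all other integers $\ell$. These are coefficients of the inverse quantum Cartan matrix. They are non--negative and satisfy $c_{ij}(\ell)=c_{ji}(\ell)=c_{i^*j}(h-\ell)$. The denominator formula (\cite{DO} in type $A$, and \cite{Fu} in general) states that
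$$o\bigl(V(\bomega_{i,a}),V(\bomega_{j,b})\bigr)=c_{ij}(b-a-1).$$
For $\mathbf b=(b_1,\dots,b_r)\in\mathbb Z^r$ and $V=V(\bomega_{i,b_1}\cdots\bomega_{i,b_r})$, Lemma \ref{chi} gives
\begin{equation}\label{chiformula}
\chi(V,V)=\sum_{s,t=1}^r\bigl(c_{ii}(b_t-b_s+1)-c_{ii}(b_t-b_s-1)\bigr).
\end{equation}

\subsection{Type $A_n$}
Put $p=\min\{i,n+1-i\}$. Following \cite{BC}, we call $\mathbf b$ an $(i,n)$--segment if all the gaps $b_{t+1}-b_t$ lie in $\{2,4,\dots,2p\}$. In that case $V$ is real and prime \cite[Theorem 1]{BC}.

\begin{cor}
If $\mathbf b$ is an $(i,n)$--segment and at least one of its gaps is less than $2p$, then $L(V)$ is imaginary.
\end{cor}
\begin{proof}
Here $c_{ii}(\ell)$ equals $1$ for $\ell=1,3,\dots,2p-1$ and is $0$ otherwise. By \eqref{chiformula}, $\chi(V,V)$ is the number of $t$ such that $b_t+2p$ is not an entry of $\mathbf b$. This number is $1$ only if $\mathbf b$ is an arithmetic progression with difference $2p$. Now apply Theorem \ref{imthm}.
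\end{proof}
\noindent When every gap is less than $2p$, the module $L(V)$ is the imaginary module of \cite[Theorem 3]{BC}. The segment $(0,2,6)$ at the node $2$ of $A_3$ is an example which that theorem does not cover.

\subsection{Types $D$ and $E$}
Let $V$ be the KR--module at the node $i$ with $\mathbf b=(0,2,\dots,2r-2)$. It is prime, see for instance \cite{CMY}.

\begin{cor}
The module $V\otimes{}^*V$ has an imaginary constituent in each of the following cases:
\begin{enumerate}[(i)]
\item $i$ is not an end node and $r\ge2$;
\item $i$ is an end node at distance $\ell$ from the trivalent node and $r\ge\ell+2$.
\end{enumerate}
\end{cor}
\begin{proof}
The sum in \eqref{chiformula} telescopes to $\chi(V,V)=c_{ii}(1)+c_{ii}(3)+\dots+c_{ii}(2r-1)$, and $c_{ii}(1)=1$. By \eqref{rec}, $c_{ii}(3)$ is one less than the number of neighbours of $i$. So $\chi(V,V)\ge2$ in case (i).

In case (ii), label the nodes on the path from $i$ to the trivalent node by $j_0=i,j_1,\dots,j_\ell$. By \eqref{rec}, for $0\le t\le\ell$ the function $j\mapsto c_{ij}(t+1)$ is the indicator function of $j_t$. The function $j\mapsto c_{ij}(\ell+2)$ is the indicator function of the two remaining neighbours of $j_\ell$. Continuing the recursion gives $c_{i,j_{\ell-t}}(\ell+3+t)=1$ for $0\le t\le\ell$, and we have $2\ell+3\le h-1$ in each type. Thus $c_{ii}(2\ell+3)=1$, and again $\chi(V,V)\ge2$. Now apply Theorem \ref{imthm}.
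\end{proof}
\noindent For an end node of $D_4$ the condition is $r\ge3$, which is the family found in \cite{BC}.

\begin{thebibliography}{KKKO}
\bibitem[AK]{AK} T. Akasaka and M. Kashiwara, \emph{Finite-dimensional representations of quantum affine algebras}, Publ. RIMS 33 (1997).
\bibitem[BC]{BC} M. Brito and V. Chari, \emph{Higher order Kirillov--Reshetikhin modules for $\mathbf U_q(A_n^{(1)})$, imaginary modules and monoidal categorification}, J. Reine Angew. Math. 804 (2023); arXiv:2207.11731.
\bibitem[BM]{BM} M. Brito and A. Moura, \emph{Imaginary modules arising from tensor products of snake modules}, arXiv:2505.21159.
\bibitem[BMS]{BMS} M. Brito, A. Moura and C. Silva, \emph{Totally ordered pseudo $q$-factorization graphs and prime factorization}, arXiv:2410.01519.
\bibitem[CMY]{CMY} V. Chari, A. Moura and C. Young, \emph{Prime representations from a homological perspective}, Math. Z. 274 (2013); arXiv:1112.6376.
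\bibitem[CP91]{CP91} V. Chari and A. Pressley, \emph{Quantum affine algebras}, Comm. Math. Phys. 142 (1991).
\bibitem[CP94]{CP94} V. Chari and A. Pressley, \emph{A guide to quantum groups}, Cambridge University Press, 1994.
\bibitem[DO]{DO} E. Date and M. Okado, \emph{Calculation of excitation spectra of the spin model related with the vector representation of the quantized affine algebra of type $A_n^{(1)}$}, Internat. J. Modern Phys. A 9 (1994).
\bibitem[EFK]{EFK} P. Etingof, I. Frenkel and A. Kirillov, Jr., \emph{Lectures on representation theory and Knizhnik--Zamolodchikov equations}, Amer. Math. Soc., 1998.
\bibitem[FR]{FR} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. 248 (1999).
\bibitem[Fu]{Fu} R. Fujita, \emph{Graded quiver varieties and singularities of normalized $R$-matrices for fundamental modules}, Selecta Math. 28 (2022).
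\bibitem[GL]{GL} K. R. Goodearl and E. S. Letzter, \emph{Prime ideals in skew and $q$-skew polynomial rings}, Mem. Amer. Math. Soc. 109 (1994), no. 521.
\bibitem[He]{He} D. Hernandez, \emph{Simple tensor products}, Invent. Math. 181 (2010).
\bibitem[HL]{HL} D. Hernandez and B. Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. 154 (2010).
\bibitem[KKK]{KKK} S.-J. Kang, M. Kashiwara and M. Kim, \emph{Symmetric quiver Hecke algebras and $R$-matrices of quantum affine algebras}, Invent. Math. 211 (2018).
\bibitem[KKKO]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015).
\bibitem[KKOP]{KKOP} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categorification and quantum affine algebras}, Compos. Math. 156 (2020).
\bibitem[KS]{KS} D. Kazhdan and Y. Soibelman, \emph{Representations of quantum affine algebras}, Selecta Math. 1 (1995).
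\bibitem[LM]{LM} E. Lapid and A. M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. 339 (2018).
\bibitem[Le]{Le} B. Leclerc, \emph{Imaginary vectors in the dual canonical basis of $U_q(\lie n)$}, Transform. Groups 8 (2003).
\bibitem[LP]{LP} K.-H. Lee and E. Park, \emph{Imaginary elements and crystals for quantum groups}, arXiv:2610.32040.
\bibitem[Sa]{Sa} H. Sakamoto, \emph{Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras}, arXiv:2611.34918.
\bibitem[Vo]{Vo} C. Voigt, \emph{The Baum--Connes conjecture for free orthogonal quantum groups}, Adv. Math. 227 (2011).
\end{thebibliography}
\end{document}
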